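# NECESSARY AND SUFFICIENT CONDITIONS FOR ABSOLUTELY CONTINUOUS MEASURE CHANGES BETWEEN JUMP-DIFFUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

We characterize absolute continuity, equivalence and singularity of the distributions of two jump-diffusions on a Polish state space, with explosion and killing, by one function computed from their generators. The generators need not be related to each other, and no exponential moments or local bounds are required.

## 1. Introduction.

Cheridito, Filipović and Yor [4] give sufficient conditions for the distribution of a jump-diffusion in $\mathbb R^d$ to be absolutely continuous with respect to that of another one. They assume that the second generator is a Girsanov transform of the first, that its martingale problem is well posed, and that an entropy functional has exponential moments up to the exit times of suitable open sets. The aim of this paper is to replace these conditions by necessary and sufficient ones, for two arbitrary jump-diffusion generators $\mathcal A$ and $\tilde{\mathcal A}$ on a Polish space. The criterion rests on the function
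$$
h=\sup_{u>0}\Big\{-\frac{\mathcal Au}{u}-u\,\tilde{\mathcal A}\Big(\frac1u\Big)\Big\}.
$$
If both martingale problems are well posed and the initial distributions agree, the two laws are equivalent on the paths along which $\int_0^T h(X_s)\,ds$ is finite and no jump occurs that only one generator permits. They are singular on all other paths. We also determine what remains true if uniqueness holds for one of the problems, or for neither.

The paper is organized as follows. Section 2 contains the setting and the main theorem. In Section 3 we identify the characteristics of a solution, recall how solutions are concatenated and construct the density process. The theorem is proved in Section 4. In Section 5 we specialize to $\mathbb R^d$ and recover the result of [4]. Section 6 gives two applications, and two counterexamples concerning the hypotheses. An explicit formula for $h$ is proved in the Appendix.

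Kunita [16] describes the Markov processes that are absolutely continuous with respect to a given one. Palmowski and Rolski [20] study exponential measure changes for general generators.

Jacod and Mémin [13], Kabanov, Liptser and Shiryaev [15] and Jacod and Shiryaev [14], Chapters III and IV, obtain necessary and sufficient conditions for nonexplosive semimartingales in $\mathbb R^d$ under local uniqueness. In that setting, $\frac12\int_0^\cdot h(X_s)\,ds$ is the familiar expression for the Hellinger process of order $1/2$, and part (i) of our theorem belongs to their theory.

Criens and Glau [8], whose work is closest to ours, allow explosion and impose a weaker uniqueness assumption on the dominated law. Their characteristics may depend on the path, which we do not consider. On the other hand, their state space is $\mathbb R^d$, the second triplet is a Girsanov transform of the first, and their Girsanov theorem uses localizing times that stay strictly below their limit. Criens [6] proves a Girsanov formula for Banach-space-valued processes.

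Ben-Ari and Pinsky [3] and Criens [7] characterize absolute continuity and singularity for two well-posed diffusions in $\mathbb R^d$ with a common diffusion matrix and a locally bounded Girsanov kernel. Cherny and Urusov [5] and Criens and Urusov [9] compute separating times of one-dimensional diffusions. Bayraktar and Xing [2] turn the nonexit criterion into conditions on the coefficients for several classes of multidimensional diffusions.

To our knowledge, the following features are new. The criterion is expressed through the generators alone and holds on general state spaces. The diffusion parts may differ, and neither jump kernel has to dominate the other. The integral of $h$ may jump from a finite value to infinity. Such a jump turns out to be harmless when both problems are well posed. When only the problem for the dominated law is well posed, it is exactly the additional obstruction to the density formula of [4].

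## 2. Statement of the main result.

Let $E_\Delta$ be a Polish space with a distinguished point $\Delta$, which need not be isolated. As in [4], $\Omega$ consists of the càdlàg paths in $E_\Delta$ that stay at $\Delta$ once they or their left limits have reached it. We write $X$ for the coordinate process and $(\mathcal F^X_t)$ for its uncompleted filtration. Stopping times take values in $[0,\infty]$. Stochastic calculus is carried out in the usual augmentation of $(\mathcal F_t^X)$.

Let $\mathcal D$ be a linear space of bounded continuous functions on $E_\Delta$. We assume that it contains the constants and a sequence $(f_k)$ that separates points, and that $F\circ f\in\mathcal D$ whenever $f\in\mathcal D$ and $F\in C^\infty(\mathbb R)$. Then $\mathcal D$ is an algebra that generates the Borel $\sigma$-algebra. In particular, it is dense in $L^1$ of every finite measure. Put $\delta f(x,y):=f(y)-f(x)$.

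**DEFINITION 2.1.** A linear map $\mathcal A$ from $\mathcal D$ to the real Borel functions is a *jump-diffusion operator* if there are a kernel $\mu$ on $E_\Delta$ and functions $a(f)\ge0$, $f\in\mathcal D$, such that $\mu(x,\{x\})=0$, $\int(\delta f)^2\mu(x,dy)<\infty$ and, for all $F\in C^\infty(\mathbb R)$,
$$
\mathcal A(F\circ f)=F'(f)\mathcal Af+\tfrac12F''(f)\,a(f)+\int\big(\delta(F\circ f)-F'(f)\,\delta f\big)\,\mu(\cdot,dy).\tag{2.1}
$$
We also require $\mathcal Af(\Delta)=0$ and $\mu(\Delta,\cdot)=0$.

For $\mu=0$, this is the chain rule of Bakry and Émery [1]. Killing is a jump to $\Delta$. The choice $F(t)=t^2$ gives
$$
a(f)+\int(\delta f)^2\,d\mu=\mathcal A(f^2)-2f\mathcal Af,\tag{2.2}
$$
so $a(\cdot)(x)$ is a positive semidefinite quadratic form.

**DEFINITION 2.2.** A probability measure on $\Omega$ is a *solution for* $\mathcal A$ if, for every $f\in\mathcal D$, the function $s\mapsto\mathcal Af(X_s)$ is a.s. locally integrable and
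$$
M^f_t:=f(X_t)-f(X_0)-\int_0^t\mathcal Af(X_s)\,ds
$$
is a local martingale. We call $\mathcal A$ *solvable* if a solution exists for every initial distribution. We call it *determinate at* $\eta$ if it is solvable and the solution with initial distribution $\eta$ is unique.

Thus a well-posed problem is determinate at every $\eta$.

Let $\tilde{\mathcal A}$ be a second jump-diffusion operator on $\mathcal D$, with data $\tilde a$ and $\tilde\mu$. Define
$$
g_f:=-e^{-f}\mathcal Ae^{f}-e^{f}\tilde{\mathcal A}e^{-f},\qquad h:=\sup_{f\in\mathcal D}g_f\in[0,\infty].\tag{2.3}
$$
This definition is modeled on the functional of Donsker and Varadhan [10], and it is symmetric in the two operators. We assume that the supremum can be restricted to one countable set $\mathcal D_0\subset\mathcal D$ for all $x$. This separability condition holds in all the examples below.

Put $m:=\mu+\tilde\mu$. Using $(f_k)$, one finds a Borel function $w(x,y)$, positive off the diagonal, with $\int w(x,y)\,m(x,dy)\le1$. Hence there are jointly measurable densities $p=d\mu/dm$ and $\tilde p=1-p=d\tilde\mu/dm$. Set
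$$
j(x):=\int(\sqrt p-\sqrt{\tilde p})^2\,m(x,dy).
$$
Where $j(x)<\infty$, the Cauchy–Schwarz inequality allows us to define
$$
\ell(f):=\tilde{\mathcal A}f-\mathcal Af-\int\delta f\,(\tilde p-p)\,dm,\qquad c:=\sup_{f\in\mathcal D}\{2\ell(f)-a(f)\}.
$$
The next result is proved in the Appendix.

**PROPOSITION 2.3.** *If $j(x)<\infty$ and $a(f)(x)=\tilde a(f)(x)$ for all $f\in\mathcal D$, then $h(x)=\frac14c(x)+j(x)$. Otherwise, $h(x)=\infty$.*

Fix initial distributions $\eta$ and $\tilde\eta$. Let $E_0$ be a Borel set on which they are equivalent and outside of which they are singular. We call a jump of $X$ at time $s$ *singular* if $(p\tilde p)(X_{s-},X_s)=0$. Put
$$
H_t:=\int_0^th(X_s)\,ds,\qquad \sigma:=\inf\{t\ge0\mid H_t=\infty\},
$$
and, for a random time $T$,
$$
G_T:=\{X_0\in E_0,\ H_T<\infty,\ \text{there is no singular jump in }(0,T]\},
$$
$$
B_T:=\{\sigma<T\}\cap G_\sigma .
$$
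On $B_T$, the process $H$ jumps to infinity before time $T$. If $T$ is an $(\mathcal F_t^X)$-stopping time, then $G_T\in\mathcal F^X_T$.

Given a solution $\mathbb P$ for $\mathcal A$, we construct in (3.5) a process $(D_t)_{t\in[0,\infty]}$. It is a stochastic exponential with a discount factor, and $\mathbb P$-a.s. $D_T>0$ on $G_T$ and $D_T=0$ elsewhere.

**THEOREM 2.4.** *Let $\mathbb P$ and $\mathbb Q$ be solutions for $\mathcal A$ and $\tilde{\mathcal A}$ with initial distributions $\eta$ and $\tilde\eta$. Let $T$ be an $(\mathcal F^X_t)$-stopping time, possibly infinite. The following relations hold on $\mathcal F^X_T$.*

(i) *$\mathbb P$ and $\mathbb Q$ are singular on the complement of $G_T$.*

(ii) *If $\tilde{\mathcal A}$ is solvable, there is a solution $\mathbb Q^*$ for $\tilde{\mathcal A}$ with initial distribution $\tilde\eta$, not depending on $T$, such that $\mathbb P\ll\mathbb Q^*$ on $G_T$.*

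(iii) *If $\tilde{\mathcal A}$ is determinate at $\tilde\eta$, then $\mathbb Q\ge D_T\cdot\mathbb P$, with equality on $G_T$ if $\mathbb P[B_T]=0$. Moreover,*
$$
\mathbb Q=D_T\cdot\mathbb P\iff\mathbb Q[G_T]=1\text{ and }\mathbb P[B_T]=0,\tag{2.4}
$$
$$
\mathbb P\sim\mathbb Q\iff\mathbb P[G_T]=\mathbb Q[G_T]=1,\tag{2.5}
$$
$$
\mathbb P\ll\mathbb Q\iff\mathbb P[G_T]=1,\tag{2.6}
$$
$$
\mathbb P\perp\mathbb Q\iff\mathbb P[G_T]=0.\tag{2.7}
$$

(iv) *If, in addition, $\mathcal A$ is determinate at $\eta$, then, whatever the value of $\mathbb P[B_T]$, the Lebesgue decomposition of $\mathbb Q$ with respect to $\mathbb P$ is*
$$
\mathbb Q=D_T\cdot\mathbb P+1_{G_T^c}\cdot\mathbb Q .\tag{2.8}
$$

**REMARK 2.5.** The two operators can be interchanged. So if $\mathcal A$ is determinate at $\eta$, then a solution $\mathbb Q$ for $\tilde{\mathcal A}$ satisfies $\mathbb Q\ll\mathbb P$ on $\mathcal F_T^X$ if and only if $\mathbb Q[G_T]=1$. If $\mathcal A$ is only solvable, (i) and (ii) show that $\mathbb Q[G_T]=1$ holds exactly when *some* solution for $\mathcal A$ with initial distribution $\eta$ dominates $\mathbb Q$ on $\mathcal F_T^X$.

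**REMARK 2.6.** Part (iv) also determines the separating time of [5]. If $T$ is an $(\mathcal F^X_{t+})$-stopping time, apply it to $T+1/n$. On $\mathcal F^X_{T+}$, the measures are then equivalent on $\bigcup_nG_{T+1/n}$. They are singular on the complement, as one sees by taking the upper limit of separating sets.

## 3. Characteristics, concatenation and the density process.

In this section, $\mathbb P$ is a solution for $\mathcal A$. We write $N$ for the random measure with unit mass at $(s,X_s)$ for each jump time $s$, and put $\nu(ds,dy):=\mu(X_{s-},dy)\,ds$. Functions of $(x,y)$ are evaluated at $(X_{s-},y)$ when they are integrated against $N$ or $\nu$.

**LEMMA 3.1.** *The compensator of $N$ is $\nu$. The continuous martingale part $M^{f,c}$ of $M^f$ satisfies $\langle M^{f,c}\rangle=\int_0^\cdot a(f)(X_s)\,ds$.*

PROOF. By (2.2), $a(f)$ and $\int(\delta f)^2d\mu$ are locally integrable along $X$. Apply (2.1) to $F(t)=\cos rt$ and $F(t)=\sin rt$. The description of characteristics by exponential local martingales ([14], II.2.42) shows that $f(X)$ has second characteristic $\int a(f)(X_s)ds$, and that its jump measure is compensated by the image of $\nu$ under $\delta f$.

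In particular, $(\delta f)^r*(N-\nu)$ is a local martingale for $r=4,5$ and all $f\in\mathcal D$. By polarization, the same holds with the integrand $(\delta f)^4\delta u$, and hence with $(\delta f)^4u(y)$, for every $u\in\mathcal D$. After localization, the monotone class theorem extends this to all bounded Borel $u$. Since the sets $\{\delta f_k\ne0\}$ cover the complement of the diagonal, $\nu$ compensates $N$. $\square$

The process $M^f$ is bounded up to the time $\theta^f_k$ at which $\int_0^\cdot|\mathcal Af(X_s)|ds$ reaches $k$. Being a solution means that $\theta_k^f\uparrow\infty$ a.s. and that these stopped processes are martingales. These conditions are linear in the measure, so we may also speak of finite measures as solutions. Countable mixtures of solutions are solutions, and so is a solution reweighted by a function of $X_0$.

The next lemma is the usual concatenation argument; compare [12], Lemma 4.5.15.

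**LEMMA 3.2.** *Let $X'$ be an adapted process with paths in $\Omega$ on some filtered space. Let $\rho$ be a stopping time such that, for every $f\in\mathcal D$, the process $M^f(X')$ stopped at $\rho$ is well defined and a local martingale. Let $\mathbb S$ be a solution whose initial distribution is that of $X'_\rho$ given $\rho<\infty$, and let $(\mathbb S_x)$ be its disintegration with respect to $X_0$. On $\{\rho<\infty\}$, draw $X''$ from $\mathbb S_{X'_\rho}$, conditionally on the original space. Set $Y_t:=X'_t$ for $t<\rho$ and $Y_t:=X''_{t-\rho}$ for $t\ge\rho$. Then the law of $Y$ is a solution.*

PROOF. The paths of $Y$ lie in $\Omega$, and
$$
M^f_t(Y)=M^f_{t\wedge\rho}(X')+M^f_{(t-\rho)^+}(X'').
$$
Use the filtration that follows the original one up to $\rho$ and $X''$ afterwards. The first term remains a local martingale, because nothing new is revealed before $\rho$.

For fixed $f$ and almost every $x$, the processes $M^f_{\cdot\wedge\theta_k^f}$ are $\mathbb S_x$-martingales and $\theta^f_k\uparrow\infty$ $\mathbb S_x$-a.s., since this involves only countably many conditions. So the second term, stopped at $\rho+\theta^f_k(X'')$, is a martingale even conditionally on the original space. Stopping at $\theta_k^f(Y)$ and passing to the filtration of $Y$ completes the proof. $\square$

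We now construct $D$. Put $\tau_n:=\inf\{t\mid H_t\ge n\}$, which is an $(\mathcal F^X_{t+})$-stopping time. The process $H$ is left-continuous, and it is continuous up to $\sigma$. Therefore $H_{\tau_n}\le n$ and
$$
H_t<n\ \Rightarrow\ t\le\tau_n,\qquad\qquad \tau_n<\infty,\ H_{\tau_n}<n\ \Rightarrow\ \tau_n=\sigma.\tag{3.1}
$$

On $\{h<\infty\}$, write $\tilde\mu=\psi\mu+\kappa$. Here $\psi:=\tilde p/p$ if $p>0$ and $\psi:=1$ if $p=0$, and $\kappa:=1_{\{p=0\}}\tilde\mu$. Let $k(x)$ be the total mass of $\kappa(x,\cdot)$. By Proposition 2.3, on $\{h<\infty\}$,
$$
h=\tfrac14c+\int(\sqrt\psi-1)^2d\mu+k,\qquad \ell(f)^2\le c\,a(f),\tag{3.2}
$$
and by the definition of $\ell$,
$$
\tilde{\mathcal A}f=\mathcal Af+\ell(f)+\int\delta f\,(\psi-1)\,d\mu+\int\delta f\,d\kappa.\tag{3.3}
$$
Before $\tau_n$, the process spends zero time in $\{h=\infty\}$. On that set we put $\psi:=1$ and let $c$, $\ell$ and $\kappa$ vanish.

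The continuous part of the density comes from the Riesz representation theorem, a device also used by Léonard [17]. Let $\mathcal M_n$ be the closure, among the $L^2$-bounded martingales, of the finite sums $M=\sum_i\xi^i\cdot M^{u_i,c}$ that are $L^2$-bounded. Here $u_i\in\mathcal D$, and the $\xi^i$ are bounded, predictable and zero after $\tau_n$. By Lemma 3.1 and (3.2), the functional
$$
\Phi(M):=\mathbb E_{\mathbb P}\int_0^{\tau_n}\ell\Big(\sum_i\xi^i_su_i\Big)(X_s)\,ds
$$
satisfies, for every predictable set $\Gamma$,
$$
|\Phi(1_\Gamma\cdot M)|^2\le\mathbb E_{\mathbb P}\Big[\int_0^{\tau_n}1_\Gamma\, c(X_s)\,ds\Big]\,\|1_\Gamma\cdot M\|^2\le4n\,\|1_\Gamma\cdot M\|^2 .
$$
So $\Phi$ is well defined, extends to $\mathcal M_n$ with the same bound, and is represented by a unique $L^{n,c}\in\mathcal M_n$. Testing with integrals of $M^{f,c}$ and with $1_\Gamma\cdot L^{n,c}$ gives
$$
\langle L^{n,c},M^{f,c}\rangle=\int_0^{\cdot\wedge\tau_n}\ell(f)(X_s)\,ds,\qquad d\langle L^{n,c}\rangle_s\le c(X_s)\,ds.\tag{3.4}
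$$
By uniqueness, $L^{n,c}$ is $L^{n+1,c}$ stopped at $\tau_n$.

For the jumps, note that $(y-1)^2\le9(\sqrt y-1)^2$ on $[0,4]$ and $y-1\le3(\sqrt y-1)^2$ on $(4,\infty)$. Hence
$$
L':=L^{n,c}+(\psi-1)1_{\{\psi\le4\}}1_{[0,\tau_n]}*(N-\nu)
$$
is an $L^2$-bounded martingale with $d\langle L'\rangle\le9\,dH$, and
$$
L'':=(\psi-1)1_{\{\psi>4\}}1_{[0,\tau_n]}*(N-\nu)
$$
has integrable variation. Put $L^n:=L'+L''$ and $Z^n:=\mathcal E(L^n)\ge0$. Since $L^n$ converges and $[L^n]_\infty<\infty$, the variable $Z^n_t$, $t\le\infty$, is positive unless a jump with $\psi=0$ has occurred by time $t$.

Let $D_0:=1_{E_0}(X_0)\frac{d\tilde\eta}{d\eta}(X_0)$, and define, consistently in $n$,
$$
D_t:=1_{G_t}\,D_0\,Z^n_t\exp\Big(-\int_0^tk(X_s)\,ds\Big)\quad\text{on }\{H_t<n\},\tag{3.5}
$$
with $D_t:=0$ on $\{H_t=\infty\}$. At an $(\mathcal F^X_t)$-stopping time $T$, the variable $D_T$ has an $\mathcal F^X_T$-measurable version. Indeed, $Z^n_{T-}$ has one, and on $\{H_T<n\}$ the jump of $L^n$ at $T$ is a function of $(X_{T-},X_T)$.

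The following fact is classical; compare [18]. We include a short proof.

**LEMMA 3.3.** *$Z^n$ is a uniformly integrable martingale.*

PROOF. Write $Z=Z^n$. Let $\theta$ be a stopping time such that $Z^*:=\sup_{t\le\theta}Z_t$ is integrable. Put $I:=\int_0^{\theta\wedge\tau_n}Z_s\,dH_s$. Then $\mathbb E I=\mathbb E[Z_\theta H_{\theta\wedge\tau_n}]\le n$.

We have $Z=1+Z_-\cdot L'+Z_-\cdot L''$. For the first integral, use Lenglart's inequality $\mathbb E\sup|M|\le3\,\mathbb E\langle M\rangle_\infty^{1/2}$ ([21], Section IV.4). For the second, use its total variation. This gives
$$
\mathbb EZ^*\le1+9\,\mathbb E(Z^*I)^{1/2}+6\,\mathbb EI\le1+9(n\,\mathbb EZ^*)^{1/2}+6n .
$$
Thus $\mathbb EZ^*$ is bounded independently of $\theta$. Every local martingale has a localizing sequence of such times, so $\sup_tZ_t$ is integrable. $\square$

## 4. Proof of Theorem 2.4.

We use the following elementary property of the uncompleted filtration. If $\omega'=\omega$ on $[0,T(\omega)]$, then
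$$
T(\omega')=T(\omega)\quad\text{and}\quad1_A(\omega')=1_A(\omega)\ \text{ for all }A\in\mathcal F^X_T.\tag{4.1}
$$

*Proof of* (i). Let $\Lambda:=\sqrt{d\mathbb P\,d\mathbb Q}$ be the geometric mean of the two measures on $\mathcal F^X_T$. It is absolutely continuous with respect to both, and they are singular on every $\Lambda$-null set. We claim that
$$
\int e^{H_T/2}\,d\Lambda\le1.\tag{4.2}
$$

Fix $t<\infty$, $u_0=0$ and $u_1,\dots,u_r\in\mathcal D_0$. Consider a step process $\iota$ that equals $\iota_i$ on $(t_i,t_{i+1}]$. Here the $t_i$ form a finite partition of $[0,t]$, and $\iota_i$ is $\mathcal F^X_{t_i}$-measurable with values in $\{0,\dots,r\}$. Put
$$
J:=\sum_i\big(u_{\iota_i}(X_{t_{i+1}\wedge T})-u_{\iota_i}(X_{t_i\wedge T})\big),
$$
$$
U:=\exp\Big(J-\int_0^{t\wedge T}(e^{-u_{\iota_s}}\mathcal Ae^{u_{\iota_s}})(X_s)\,ds\Big),\qquad
\tilde U:=\exp\Big(-J-\int_0^{t\wedge T}(e^{u_{\iota_s}}\tilde{\mathcal A}e^{-u_{\iota_s}})(X_s)\,ds\Big).
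$$
Integration by parts on each interval shows that $U$ is the value at $t\wedge T$ of a positive $\mathbb P$-local martingale starting at $1$. Hence $\mathbb E_{\mathbb P}U\le1$, and likewise $\mathbb E_{\mathbb Q}\tilde U\le1$. The term $J$ cancels in the product $U\tilde U$, so the Cauchy–Schwarz inequality yields
$$
\int\exp\Big(\frac12\int_0^{t\wedge T}g_{u_{\iota_s}}(X_s)\,ds\Big)d\Lambda=\int\sqrt{U\tilde U}\,d\Lambda\le1.\tag{4.3}
$$

Every predictable process with values in $\{0,\dots,r\}$ is a limit of such step processes, almost everywhere for the finite measure $1_{\{s\le t\wedge T\}}\,ds\,d\Lambda$. Also, $\sum_i|g_{u_i}(X_s)|$ is integrable over $[0,t\wedge T]$, $\Lambda$-a.e. By dominated convergence in $s$ and Fatou's lemma, (4.3) therefore holds for all predictable $\iota$. Choose $\iota_s$ to be the first index that maximizes $g_{u_i}(X_{s-})$. Then let the $u_i$ exhaust $\mathcal D_0$ and let $t\to\infty$. Monotone convergence gives (4.2), and so $\Lambda[H_T=\infty]=0$.

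By Lemma 3.1, jumps with $p=0$ do not occur under $\mathbb P$, and jumps with $\tilde p=0$ do not occur under $\mathbb Q$. Finally, $\Lambda[X_0\notin E_0]=0$. Hence $\Lambda[G_T^c]=0$, which proves (i).

*Proof of* (ii). Fix $n$. By Lemma 3.3, $\mathbb P^n:=D_0Z^n_\infty\cdot\mathbb P$ has initial distribution $1_{E_0}\tilde\eta$. The jumps of $M^f$ are bounded, and by Lemma 3.1 and (3.4),
$$
\langle M^f,L^n\rangle=\int_0^{\cdot\wedge\tau_n}\Big(\ell(f)+\int\delta f\,(\psi-1)\,d\mu\Big)(X_s)\,ds .
$$
The integrals converge absolutely by (2.2) and (3.2). Girsanov's theorem ([14], III.3.11) and (3.3) show that
$$
f(X_{t\wedge\tau_n})-f(X_0)-\int_0^{t\wedge\tau_n}\Big(\tilde{\mathcal A}f-\int\delta f\,d\kappa\Big)(X_s)\,ds\tag{4.4}
$$
is a $\mathbb P^n$-local martingale.

We supply the missing jumps by a Cox construction. Add an independent standard exponential variable $\mathbf e$ and put
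$$
K_t:=\int_0^{t\wedge\tau_n}k(X_s)\,ds\le n,\qquad\zeta:=\inf\{t\mid K_t\ge\mathbf e\},\qquad\rho:=\zeta\wedge\tau_n .
$$
Given $X$, the time $\zeta$ has hazard rate $k(X_t)1_{\{t\le\tau_n\}}$. So a.s. on $\{\zeta<\infty\}$, we have $\zeta<\tau_n$, $X_{\zeta-}=X_\zeta$ and $k(X_\zeta)>0$. On this event, use a further independent uniform variable to draw $V$ from $\kappa(X_\zeta,\cdot)/k(X_\zeta)$. Let $X'$ equal $X$ before $\rho$ and be constant from $\rho$ on, with value $V$ if $\zeta<\infty$ and $X_\rho$ otherwise.

Enlarge the filtration progressively by $(\zeta,V)$. The process (4.4) remains a local martingale, because the added variables are independent of $X$. The process
$$
(f(V)-f(X_\zeta))1_{\{\zeta\le t\}}-\int_0^{t\wedge\rho}\Big(\int\delta f\,d\kappa\Big)(X_s)\,ds
$$
is adapted, and it is a martingale even conditionally on $X$. Adding it to (4.4) stopped at $\rho$, we see that $X'$ satisfies the hypothesis of Lemma 3.2 for $\tilde{\mathcal A}$.

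Since $\tilde{\mathcal A}$ is solvable, we can continue $X'$ by a path $X''$ as in that lemma. Call the resulting process $Y$ and the underlying measure $\bar{\mathbb P}^n$. To the law of $Y$, add a solution with initial distribution $1_{E_0^c}\tilde\eta$. The sum $\mathbb Q^n$ is a solution for $\tilde{\mathcal A}$ with initial distribution $\tilde\eta$.

Let $A\in\mathcal F^X_T$ with $A\subset G_T\cap\{H_T<n\}$, so that $\mathbb Q^n[A]=\bar{\mathbb P}^n[Y\in A]$. In what follows, times without an argument are evaluated at $X$. Set
$$
C_1:=\{X\in A,\ K_T<\mathbf e\}.
$$
On $C_1$, we have $T\le\tau_n$ by (3.1), and $Y=X$ on $[0,T]$. Hence $Y\in A$ by (4.1). By optional stopping,
$$
\mathbb Q^n[A]\ge\bar{\mathbb P}^n[C_1]=\mathbb E_{\mathbb P}\big[D_0Z^n_Te^{-K_T}1_A\big]=\mathbb E_{\mathbb P}[D_T1_A].\tag{4.5}
$$
Since $D_T>0$ on $G_T$, the solution $\mathbb Q^*:=\sum_{n\ge1}2^{-n}\mathbb Q^n$ has the property required in (ii).

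*Proof of* (iii). Now $\mathbb Q^n=\mathbb Q$ for all $n$, and (4.5) gives $\mathbb Q\ge D_T\cdot\mathbb P$. We next locate the mass that (4.5) leaves out. Let $W$ be the set of paths for which, for some $\varepsilon>0$, $H_\varepsilon<\infty$ and there is no singular jump in $(0,\varepsilon]$. Put
$$
C_2:=\{X\in B_T,\ \tau_n=\sigma,\ \zeta=\infty,\ X''\in W\}.
$$
We claim that, up to null sets,
$$
\{Y\in A\}\subset C_1\cup C_2.\tag{4.6}
$$

Suppose that $Y\in A$, and write $t=T(Y)$. If $\zeta<\infty$, then $Y$ has a singular jump at $\zeta$, which forces $t<\zeta<\tau_n$. There are two cases.

If $t\le\tau_n$, then $X=Y$ on $[0,t]$, whether $\zeta$ is finite or not. By (4.1), $T=t$ and $X\in A$. Also $K_T<\mathbf e$ a.s., so $C_1$ occurs.

If $t>\tau_n$, then $\zeta=\infty$ and $X=Y$ on $[0,\tau_n]$. Thus $H_{\tau_n}\le H_t(Y)<n$, and $\tau_n=\sigma$ by (3.1). The relation $Y\in G_T$ gives $X\in G_\sigma$ and $X''\in W$. Finally, $T>\sigma$, since otherwise (4.1) would give $t=T\le\tau_n$. So $C_2$ occurs, and (4.6) is proved.

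If $\mathbb P[B_T]=0$, then $C_2$ is a null set and (4.5) is an equality. Letting $n\to\infty$ gives $\mathbb Q=D_T\cdot\mathbb P$ on $G_T$. This also proves the implication from right to left in (2.4).

For the converse, consider the events
$$
\{X\in G_T,\ H_T<n,\ K_T<\mathbf e\}\quad\text{and}\quad\{X\in B_T,\ H_\sigma<n,\ \zeta=\infty\}.
$$
They are disjoint, because $B_T\cap G_T=\varnothing$. Computing their $\bar{\mathbb P}^n$-masses as in (4.5) and letting $n\to\infty$, we obtain
$$
\mathbb E_{\mathbb P}[D_T]+\mathbb E_{\mathbb P}[D_\sigma1_{B_T}]\le1 .
$$
If $\mathbb Q=D_T\cdot\mathbb P$, the first term equals $1$. Since $D_\sigma>0$ on $B_T$, it follows that $\mathbb P[B_T]=0$. Moreover, $\mathbb Q[G_T]=1$, since $D_T$ vanishes outside $G_T$. This proves (2.4).

Statements (2.6) and (2.7) follow from (i) and the inequality $\mathbb Q\ge D_T\cdot\mathbb P$. Statement (2.5) follows from (i), (2.4) and (2.6), because $\mathbb P[G_T]=1$ implies $\mathbb P[B_T]=0$.

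*Proof of* (iv). By (i), (4.5) and (4.6), it suffices to show that $\bar{\mathbb P}^n[C_2]=0$. Assume the contrary. Then $\mathbb P[B_\infty]>0$. Let $\pi$ be the distribution of $X_\sigma$ under $\mathbb P[\,\cdot\mid B_\infty]$, and let $\mathbb S'$ be the $\bar{\mathbb P}^n$-distribution of $X''$ given $\{X\in B_\infty,\ \tau_n=\sigma,\ \zeta=\infty\}$.

The measure $\mathbb S'$ arises from the continuing solution by reweighting its initial state, so it is a solution for $\tilde{\mathcal A}$. Its initial distribution is absolutely continuous with respect to $\pi$, and $\mathbb S'[W]>0$. Apply (ii) to $\mathbb S'$, with the operators interchanged and with small deterministic times. We obtain a solution $\mathbb S''$ for $\mathcal A$ with initial distribution $\pi$ and
$$
\mathbb S''[\sigma>0]>0 .
$$

Now apply Lemma 3.2 to $X$ under $\mathbb P$, with the continuation $\mathbb S''$ and the stopping time that equals $\sigma$ on $B_\infty$ and $\infty$ elsewhere. This produces a process $Y^\circ$ whose law is a solution for $\mathcal A$ with initial distribution $\eta$. Outside $B_\infty$, we have $Y^\circ=X$. On $B_\infty$, we have $H_\sigma<\infty$, so $\sigma(Y^\circ)$ is the sum of $\sigma(X)$ and the value of $\sigma$ on the continuing path. Consequently,
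$$
\mathbb E\big[e^{-\sigma(Y^\circ)}\big]<\mathbb E_{\mathbb P}\big[e^{-\sigma}\big].
$$
This contradicts the uniqueness of $\mathbb P$ and completes the proof of the theorem. $\square$

## 5. Jump-diffusions in Euclidean space.

Let $E\subset\mathbb R^d$ be closed, with one-point compactification $E_\Delta$. Let $\mathcal D$ be spanned by the constants and the restrictions of functions in $C^2_c(\mathbb R^d)$. Set $\mathcal A1=0$ and, for $f\in C_c^2(\mathbb R^d)$ and $x\in E$,
$$
\mathcal Af(x)=\tfrac12\operatorname{tr}(\alpha\nabla^2f)+\langle\beta,\nabla f\rangle-\gamma f+\int\big(f(x+\xi)-f(x)-\langle\nabla f(x),\chi(\xi)\rangle\big)\,\Pi(x,d\xi).
$$
Here $\chi$ is a truncation function, $\alpha(x)$ is positive semidefinite, $\gamma\ge0$, and $\Pi(x,\cdot)$ is a Lévy measure carried by $E-x$. As in [4], the right-hand side is understood to depend only on $f|_E$. The coefficients only need to be Borel. Define $\tilde{\mathcal A}$ in the same way.

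Definition 2.1 holds with $a(f)=\langle\alpha\nabla f,\nabla f\rangle$. The kernel $\mu(x,\cdot)$ is the translate of $\Pi(x,\cdot)$ plus a mass $\gamma(x)$ at $\Delta$. For $\mathcal D_0$, take for each $n$ a countable $C^2$-dense subset of the functions supported in the ball of radius $n$.

**COROLLARY 5.1.** *Theorem 2.4 holds for these operators, and*
$$
h=\tfrac14\langle\alpha\phi,\phi\rangle+(\sqrt{\tilde\gamma}-\sqrt\gamma)^2+\int\big(\sqrt{d\tilde\Pi}-\sqrt{d\Pi}\big)^2
$$
*at every point where the last integral is finite, $\tilde\alpha=\alpha$, and $\tilde\beta-\beta-\int\chi\,d(\tilde\Pi-\Pi)=\alpha\phi$ for some $\phi\in\mathbb R^d$. At all other points of $E$, $h=\infty$.*

PROOF. Suppose that $j<\infty$ and $\tilde\alpha=\alpha$. Then $\ell(f)=\langle b,\nabla f\rangle$ with $b=\tilde\beta-\beta-\int\chi\,d(\tilde\Pi-\Pi)$. So $c=\sup_v\{2\langle b,v\rangle-\langle\alpha v,v\rangle\}$. This equals $\langle\alpha\phi,\phi\rangle$ if $b=\alpha\phi$, and it is infinite if $b$ is not in the range of $\alpha$. Now apply Proposition 2.3. $\square$

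**REMARK 5.2.** Theorem 2.4 of [4] assumes that, on an open set, the drift relation above holds with $\phi=\phi_1$, and that $\tilde\gamma=\phi_2\gamma$ and $\tilde\Pi=\phi_3\Pi$ with $\phi_2,\phi_3>0$. It also assumes $\mathbb E_{\mathbb P}[e^{\Lambda_n}]<\infty$, where $\Lambda_n$ is an entropy functional evaluated up to an exit time $S_n$.

Since $(\sqrt y-1)^2\le y\log y-y+1$, we have $H_{S_n}\le\Lambda_n$. Up to $S_n$, the continuous martingale in (3.4) is the integral of $\phi_1(X)$ against the continuous martingale part of $X$, so $D$ is the density process of [4]. As shown there by means of [18], the moment condition gives $\mathbb E_{\mathbb P}[D_{S_n}]=1$. The inequality in (iii) then forces $\mathbb Q=D_{S_n}\cdot\mathbb P$ on $\mathcal F^X_{S_n}$. All conclusions of [4], Theorem 2.4, are derived from this identity.

By (2.4), the identity already holds if $H_{S_n}<\infty$ a.s. under both measures. No moments are needed. Furthermore, our theorem applies at and after explosion, and after the exit from the open set.

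## 6. Examples.

**EXAMPLE 6.1 (Cox–Ingersoll–Ross processes with jumps).** Let $E=\mathbb R_+$ and
$$
\mathcal Af(x)=\tfrac12v^2xf''(x)+(b_0+b_1x)f'(x)-\gamma f(x)+\int_0^\infty(f(x+\xi)-f(x))\,\Pi(d\xi),
$$
where $v,\gamma>0$, $b_0\ge0$ and $\Pi$ is a finite measure. This problem is well posed by [11], Theorem 2.7.

Let $\tilde{\mathcal A}$ have the same $v$, drift $\tilde b_0+\tilde b_1x$ with $\tilde b_0\ge0$, killing rate $\tilde\gamma(x)$ and jump kernel $\phi(x,\xi)\Pi(d\xi)$. We assume only that $\tilde\gamma$ and $\int\phi(\cdot,\xi)\Pi(d\xi)$ are Borel and locally bounded. Let $\mathbb P$ and $\mathbb Q$ start at $y>0$, where $\mathbb Q$ is any nonexplosive solution for $\tilde{\mathcal A}$. Then, for $0<t<\infty$,
$$
\mathbb Q\ll\mathbb P\ \text{on }\mathcal F^X_t\iff\tilde b_0=b_0\ \text{ or }\ \tilde b_0\ge v^2/2.\tag{6.1}
$$
In [4], Section 6, the sufficiency of $\tilde b_0\ge v^2/2$ is obtained for affine rates under an $L\log L$ condition.

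To prove (6.1), note that no singular jumps occur under $\mathbb Q$. Also, $h(x)$ differs from $(\tilde b_0-b_0)^2/(4v^2x)$ by a locally bounded function, with $0/0:=0$. By Remark 2.5, it remains to decide when $I_t:=\int_0^t1_{\{X_s\ne\Delta\}}X_s^{-1}ds$ is $\mathbb Q$-a.s. finite. Before killing and before the first time $T_0$ at which $X_-$ vanishes, Itô's formula gives
$$
\log X_t=\log y+(\tilde b_0-v^2/2)I_t+\tilde b_1t+M_t+(\text{a sum of positive jumps}),
$$
where $M$ is a continuous local martingale with $\langle M\rangle=v^2I$.

If $\tilde b_0\ge v^2/2$, then $T_0<\infty$ would force $M_t\to-\infty$ as $t\uparrow T_0$, which is impossible. So $I_t<\infty$ a.s.

If $\tilde b_0<v^2/2$, the continuous Cox–Ingersoll–Ross process with parameters $\tilde b_0,\tilde b_1,v$ reaches zero before time $t$ with positive probability. Its martingale problem is well posed, and the function (2.3) for its generator and $\tilde{\mathcal A}$ is locally bounded. By (2.4), its law is absolutely continuous with respect to $\mathbb Q$ on $\mathcal F^X_t$. Hence $\mathbb Q[T_0<t]>0$. On this event $I_{T_0}=\infty$, since otherwise $\log X$ would stay bounded below. This proves (6.1).

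**EXAMPLE 6.2 (spin systems).** Let $E=\{0,1\}^{\mathbb Z^d}$ with $\Delta$ isolated, and let $\mathcal D$ consist of the functions that depend on finitely many coordinates. For $\mathcal D_0$, take the rational-valued ones. Let
$$
\mathcal Af(x)=\sum_ir(i,x)\big(f(x^i)-f(x)\big),
$$
where $x^i$ is $x$ with the $i$th spin flipped. If the rates are positive, uniformly bounded and of finite range, the problem is well posed ([19], Chapter I).

Let $\tilde{\mathcal A}$ have arbitrary Borel rates $\tilde r(i,x)\ge0$. Here $a=\tilde a=0$ and $\ell=0$. By Remark 2.5, a solution $\mathbb Q$ for $\tilde{\mathcal A}$ with the same initial distribution as $\mathbb P$ satisfies $\mathbb Q\ll\mathbb P$ on $\mathcal F^X_T$ if and only if
$$
\int_0^T\sum_i\Big(\sqrt{\tilde r(i,X_s)}-\sqrt{r(i,X_s)}\Big)^2ds<\infty\qquad\mathbb Q\text{-a.s.}
$$

**EXAMPLE 6.3 (the condition on $B_T$ cannot be dropped).** On $E=\mathbb R_+$, take
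$$
\mathcal Af=\tfrac12x^2f''+\sqrt x\,f',\qquad\tilde{\mathcal A}f=\tfrac12x^2f''.
$$
The second problem is well posed, and its solution $\mathbb Q$ from $0$ stays at $0$. We have $h(0)=0$ and $h(x)=1/(4x)$ for $x>0$, so $\mathbb Q[G_\infty]=1$.

Let $\Theta$ be the stochastic exponential of a Brownian motion. The law $\mathbb P$ of $\Theta_t\big(\frac12\int_0^t\Theta_s^{-1/2}ds\big)^2$ is a solution for $\mathcal A$ that leaves $0$ at once. Thus $\mathbb P\perp\mathbb Q$ on $\mathcal F_t^X$ for all $t>0$. Here $\mathbb P[B_t]=1$, because $X_s\sim s^2/4$ as $s\downarrow0$.

The drift relation of [4] holds on all of $E$ in this example. So the moment condition of [4] cannot simply be deleted, and uniqueness for $\mathcal A$ is needed in (iv).

**EXAMPLE 6.4 (uniqueness without solvability is not enough).** Let $E=[-1,1]\cup[2,3]$. Define $\beta=-1$ on $(-1,0)\cup\{3\}$, $\beta=1$ on $[0,1)\cup[2,3)$ and $\beta(\pm1)=0$. Put
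$$
\mathcal Af=\beta f'+1_{\{-1\}}\,(f(3)-f),\qquad\tilde{\mathcal A}f=\beta f'+1_{\{1\}}\,(f(3)-f).
$$
The equation $\dot x=\beta(x)$ has two solutions from $0$, namely $\pm(t\wedge1)$, and no solution from $3$. A solution of either martingale problem must therefore avoid the point from which it would jump to $3$.

Hence each problem has exactly one solution from $0$. The measure $\mathbb P$ is carried by the path $t\wedge1$, and $\mathbb Q$ by the path $-(t\wedge1)$. Since $h=1_{\{-1,1\}}$, we have $\mathbb P[G_t]=\mathbb Q[G_t]=1$ for finite $t$. Yet the two measures are singular on $\mathcal F_t^X$ for every $t>0$.

## APPENDIX

PROOF OF PROPOSITION 2.3. Fix $x$ and omit it from the notation. Adding a constant to $f$ changes none of $g_f$, $a(f)$, $\tilde a(f)$ and $\ell(f)$, so we work in $\mathcal D_x:=\{f\in\mathcal D\mid f(x)=0\}$. Put
$$
q(u):=p\,(1-e^u)+\tilde p\,(1-e^{-u}).
$$
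This function of $u$ is concave and vanishes at $0$. It approaches its supremum $(\sqrt p-\sqrt{\tilde p})^2$ as $u\to\frac12\log(\tilde p/p)\in[-\infty,\infty]$.

Let $\mathcal I$ be the ideal of $\mathcal D$ spanned by the products of three elements of $\mathcal D_x$. By (2.1) with $F(t)=t^3$ and polarization, $\mathcal Av=\int v\,d\mu$ for $v\in\mathcal I$. Applying this to $v^2$ gives $a(v)=0$. The same holds for $\tilde{\mathcal A}$. Hence $g_v=\int q(v)\,dm$ for $v\in\mathcal I$. We first show that
$$
\sup_{v\in\mathcal I}g_v=j.\tag{A.1}
$$

Only the lower bound needs proof. Let $w_r:=\sum_{k\le r}(f_k-f_k(x))^2$ and $\varepsilon>0$, so that $m(w_r>\varepsilon)<\infty$. Choose a smooth $F$ with values in $[0,1]$ that vanishes below $\varepsilon$ and equals $1$ above $2\varepsilon$. Then
$$
F(w_r)=w_r\cdot w_r\cdot\big(F(w_r)/w_r^2\big)\in\mathcal I .
$$
Let $u$ equal $\frac12\log(\tilde p/p)$, truncated at $\pm r$, on $\{w_r>2\varepsilon\}$, and let $u=0$ elsewhere. There are uniformly bounded $u_n\in\mathcal D$ that converge to $u$, $m$-a.e. on $\{w_r>\varepsilon\}$. For $v_n:=F(w_r)u_n\in\mathcal I$, dominated convergence gives $g_{v_n}\to\int q(u)\,dm$. As $r\to\infty$ and $\varepsilon\to0$, the nonnegative integrands $q(u)$ increase to $(\sqrt p-\sqrt{\tilde p})^2$ outside the point $x$. This proves (A.1). In particular, $h=\infty$ if $j=\infty$.

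Now let $j<\infty$. By (2.1), for $f\in\mathcal D_x$,
$$
g_f=\ell(f)-\tfrac12\big(a(f)+\tilde a(f)\big)+\int q(f)\,dm.\tag{A.2}
$$
If $a=\tilde a$, it follows that
$$
h\le\sup_f\{\ell(f)-a(f)\}+j=\tfrac14c+j .
$$

For the opposite bound, fix $f\in\mathcal D_x$, $v\in\mathcal I$ and $z\in\mathbb R$. Put $F_n(t):=(t+zt^2/2)\,\vartheta(nt)$, where $\vartheta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Applying (2.1) to $F_n$ and to $F_n^2$ gives
$$
\ell(F_n\circ f)=\ell(f)+\tfrac z2\big(\tilde a(f)-a(f)\big),\qquad a(F_n\circ f)=a(f),\qquad\tilde a(F_n\circ f)=\tilde a(f).
$$
Adding $v$ changes none of these quantities, since $\ell(v)=a(v)=\tilde a(v)=0$ and the two quadratic forms are semidefinite.

We have $F_n\circ f\to0$ and $|F_n\circ f|\le C|f|$. Moreover, $|q(u)|\le|u|\,|p-\tilde p|+Cu^2$ for bounded $u$. So we may apply (A.2) to $F_n\circ f+v$ and pass to the limit by dominated convergence. This gives
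$$
h\ge\ell(f)+\tfrac z2\big(\tilde a(f)-a(f)\big)-\tfrac12\big(a(f)+\tilde a(f)\big)+g_v .
$$
Since $z$ is arbitrary, $h=\infty$ unless $a=\tilde a$. If $a=\tilde a$, taking suprema over $f$ and $v$ and using (A.1) yields $h\ge\frac14c+j$. $\square$

## REFERENCES

[1] Bakry, D. and Émery, M. (1985). Diffusions hypercontractives. *Séminaire de Probabilités XIX*. Springer, Berlin.

[2] Bayraktar, E. and Xing, H. (2026). Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions. arXiv:2611.07083.

[3] Ben-Ari, I. and Pinsky, R. G. (2005). Absolute continuity/singularity and relative entropy properties for probability measures induced by diffusions on infinite time intervals. *Stochastic Process. Appl.* **115** 179–206.

[4] Cheridito, P., Filipović, D. and Yor, M. (2005). Equivalent and absolutely continuous measure changes for jump-diffusion processes. *Ann. Appl. Probab.* **15** 1713–1732.

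[5] Cherny, A. and Urusov, M. (2006). On the absolute continuity and singularity of measures on filtered spaces: Separating times. In *From Stochastic Calculus to Mathematical Finance*. Springer, Berlin.

[6] Criens, D. (2017). Cylindrical martingale problems associated with Lévy generators. arXiv:1706.06049.

[7] Criens, D. (2021). On absolute continuity and singularity of multidimensional diffusions. *Electron. J. Probab.* **26**. arXiv:2005.02276.

[8] Criens, D. and Glau, K. (2018). Absolute continuity of semimartingales. *Electron. J. Probab.* **23** 1–28. arXiv:1706.04944.

[9] Criens, D. and Urusov, M. (2022). Separating times for one-dimensional general diffusions. arXiv:2211.06042.

[10] Donsker, M. D. and Varadhan, S. R. S. (1975). Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* **28** 1–47.

[11] Duffie, D., Filipović, D. and Schachermayer, W. (2003). Affine processes and applications in finance. *Ann. Appl. Probab.* **13** 984–1053.

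[12] Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence*. Wiley, New York.

[13] Jacod, J. and Mémin, J. (1976). Caractéristiques locales et conditions de continuité absolue pour les semi-martingales. *Z. Wahrsch. Verw. Gebiete* **35** 1–37.

[14] Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[15] Kabanov, Yu. M., Liptser, R. S. and Shiryaev, A. N. (1979, 1980). Absolute continuity and singularity of locally absolutely continuous probability distributions, I, II. *Math. USSR Sb.* **35**, **36**.

[16] Kunita, H. (1969). Absolute continuity of Markov processes and generators. *Nagoya Math. J.* **36** 1–26.

[17] Léonard, C. (2012). Girsanov theory under a finite entropy condition. *Séminaire de Probabilités XLIV*. Springer, Heidelberg. arXiv:1101.3958.

[18] Lépingle, D. and Mémin, J. (1978). Sur l'intégrabilité uniforme des martingales exponentielles. *Z. Wahrsch. Verw. Gebiete* **42** 175–203.

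[19] Liggett, T. M. (1985). *Interacting Particle Systems*. Springer, New York.

[20] Palmowski, Z. and Rolski, T. (2002). A technique for exponential change of measure for Markov processes. *Bernoulli* **8** 767–785.

[21] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.
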